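# Cracks in the Lennard-Jones chain at low temperature: interactions of arbitrary range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature pressure and the statistics of cracks in a stretched one-dimensional Lennard-Jones gas in which all pairs of atoms interact. Such results were known only for nearest and next-nearest neighbour interactions. We also obtain the prefactor of the Arrhenius law, show that the known law fails for some slowly decaying potentials, and prove a Gaussian approximation expected by Jansen, König, Schmidt and Theil. The proofs carry Hudson's maximum principle and cell problem for a point defect over to positive temperature.

## 1. The problem and previous results

Consider atoms $x_1<\dots<x_n$ with gaps $z_i=x_{i+1}-x_i$. For an interval $I$ of gap labels put $z_I=\sum_{i\in I}z_i$. Given a pair potential $v$, a range $m\in\{2,3,\dots,\infty\}$ and a pressure $p\ge0$, the energy is
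$$U_n(z)=\sum_{|I|\le m}v(z_I)+p\sum_i z_i .$$
For $m=\infty$ all pairs interact.

For the Lennard-Jones potential, ground states are asymptotically periodic (Gardner and Radin [2]). Write $a$ for their spacing, $e_0$ for their energy per atom and $e_{\rm surf}$ for their surface energy. At positive temperature $1/\beta$ and mean spacing $\ell>a$, the chain breaks into clusters. The problem is to find their number, their sizes and the resulting pressure.

The best previous results are due to Jansen, König, Schmidt and Theil.

* In [5] they solve the problem for **$m=2$**, for potentials with a hard core. There are $N\exp(-\beta e_{\rm surf}/2+o(\beta))$ clusters, with approximately geometric sizes, separated by approximately exponential cracks. Their sharp formulas involve a temperature-dependent surface free energy whose harmonic correction is not determined. They ask whether the conclusions extend to longer ranges. Their proof needs correlation estimates uniform in $\beta$, which were available only for $m=2$.
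* In [4] they treat fixed positive pressure and prove Gaussian approximations for **finite $m$**. They expect the Gaussian approximation of the Gibbs measure to hold for $m=\infty$, and leave this open [4, §2.3].

We answer both questions for every $m\le\infty$, for a class of potentials that contains the unmodified Lennard-Jones potential.

**Method.** Hudson [3] studies a defect in a chain whose nearest-neighbour convexity dominates the concavity of the longer bonds. This gives a maximum principle for the strains, which localises the defect and reduces its energy to an infinite cell problem.

We regard a crack as the defect, and apply the maximum principle to *expectations of convex functions of the gaps*. This gives $\beta$ times the free energy of healing a crack up to $O(\beta^{-1/2})$, uniformly in the sizes of the two pieces. Subadditivity then controls clusters of every size, and no correlation estimate is needed.

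Related ideas appear in the diagonal dominance arguments of [2, 4], in Sjöstrand's $\ell^\infty$ estimates in high dimension [8], and in work on defect free energies [1, 7].

## 2. Results

Let $v=+\infty$ on $(0,r_0]$ and $v\in C^4(r_0,\infty)$, where $r_0\ge0$. Assume $v(r)\to\infty$ as $r\downarrow r_0$, at most polynomially if $r_0=0$. All gaps below exceed $r_0$. We assume that there are $s>2$, $\alpha>0$, $p_0>0$ and $r_-\in[\frac12,1)$, with $r_->r_0$, such that:

* **(H1)** $v'(1)=0$, $v'\ge0$ on $[1,\infty)$, $v(2)<0$, and $v^{(j)}(r)=O(r^{-s-j})$ at infinity for $0\le j\le4$.
* **(H2)** $v'(r)\le\alpha r^{-s-1}$ for all $r>r_0$, and
$$\inf_{r_0<r\le r_-}r^{s+1}(-v'(r)-p_0)>B:=\alpha\sum_{k\ge2}k^{-s}.$$
* **(H3)** With $K_k=\sup_{r\ge kr_-}|v''(r)|$, we have
$$\min_{[r_-,1]}v''>\kappa_2:=\sum_{k\ge2}k^2K_k.$$

These hypotheses are of the same type as those in [4, 5], but are not identical. We need more smoothness and state the repulsion in terms of forces, while we need no hard core. Section 7 verifies them for
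$$v(r)=r^{-\sigma}/\sigma-r^{-s}/s,\qquad s>2,\quad\sigma\ge s+4. \tag{1}$$
The Lennard-Jones potential is $(\sigma,s)=(12,6)$. Throughout, $\gamma=\min\{\frac12,\frac{s-2}2\}$.

**Proposition 1.** Let $0\le p\le p_0$. The function $pr+\sum_{k\le m}v(kr)$ has a unique minimiser $a$, with minimum $e_0$. The energy $U_n$ has a unique minimiser $z^*$, with minimum $E_n$ and Hessian $H_n$ (set $E_1=0$ and $\det H_1=1$). There are constants $e_{\rm surf}\in\mathbb R$ and $h,D>0$ such that
$$E_n=ne_0+e_{\rm surf}+O(n^{-\gamma}),\qquad \det H_n=Dh^n(1+o(1)).$$
If $p=0$, then $e_0<0$ and $E_n-ne_0\ge|e_0|+|v(2)|$ for all $n\ge2$.

For the main theorem take $p=0$, fix $\ell>a$, and put $L=\ell N$. Let $\mathbb P_N$ be the probability measure proportional to $e^{-\beta U_N}$ on $\{0<x_1<\dots<x_N<L\}$, with normalisation $\mathcal Z(N,L)$. The free energy is
$$f(\beta,\ell)=-\lim_{N\to\infty}(\beta N)^{-1}\log\mathcal Z(N,\ell N).$$
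It exists and is convex in $\ell$ by the usual argument [6], using (4) below and $\mathcal Z(N+N',L+L'+1)\ge\mathcal Z(N,L)\mathcal Z(N',L')$. The pressure $p(\beta,\ell)$ is $-\partial_\ell f$; either one-sided derivative may be used.

Call a gap a *crack* if it exceeds $R=\beta^{2/\gamma}$. The cracks, of lengths $y_1,\dots,y_{M-1}$, divide the atoms into $M$ *clusters*, of sizes $n_1,\dots,n_M$. Define
$$V=\sqrt{\frac{\beta h}{2\pi}}\,e^{-\beta|e_0|},\qquad A=\sqrt{\frac{\beta}{2\pi D}}\,e^{-\beta e_{\rm surf}},\qquad \mu=\sqrt{(\ell-a)A},$$
$$P=V+\frac A\mu,\qquad q=(\ell-a)P=(\ell-a)V+\mu .$$
Let $\nu^\circ$ be the following law on $\{1,2,\dots\}$:
$$\nu^\circ(n)=\frac VP\mathbf 1_{n=1}+\Big(1-\frac VP\Big)(e^\mu-1)e^{-\mu n}.$$

**Theorem 2.** Assume (H1)–(H3), $2\le m\le\infty$ and $\ell>a$.

**(a)** There is a number $g_\beta=e_0+\frac1{2\beta}\log\frac{\beta h}{2\pi}+O(\beta^{-3/2})$, independent of $\ell$, such that as $\beta\to\infty$,
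$$\beta f(\beta,\ell)=\beta g_\beta-(\ell-a)V-2\sqrt{(\ell-a)A}+o(q),$$
$$\beta p(\beta,\ell)=\Big(V+\sqrt{A/(\ell-a)}\Big)(1+o(1)).$$

**(b)** Given $\varepsilon>0$ and $k\ge1$, there are $c,\beta_0>0$ with the following property. Let $\beta\ge\beta_0$, let $F$ be a measurable function with values in $[0,1]$, and let $N$ be sufficiently large, depending on $\beta$. With $\mathbb P_N$-probability at least $1-e^{-cqN}$:

1. $|M-qN|\le\varepsilon qN$;
2. the empirical law of $n_1,\dots,n_M$ is within $\varepsilon$ of $\nu^\circ$ in total variation;
3. the average of $F(n_j,y_j,\dots,n_{j+k-1},y_{j+k-1})$ over $1\le j\le M-k$ is within $\varepsilon$ of $\int F\,d(\nu^\circ\otimes{\rm Exp}(P))^{\otimes k}$.

Here ${\rm Exp}(P)$ is the exponential law of rate $P$. Both terms in the pressure can dominate.

**Corollary 3.** Let $m=\infty$.

**(a)** For the Lennard-Jones potential, $e_{\rm surf}<2|e_0|$. Hence the cluster sizes are asymptotically geometric, and
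$$\beta p(\beta,\ell)\sim\Big(\frac\beta{2\pi D}\Big)^{1/4}\frac{e^{-\beta e_{\rm surf}/2}}{\sqrt{\ell-a}} .$$
Theorem 2(b) also holds with the fixed crack threshold $2$.

**(b)** For (1) with $\sigma=12$ and $2<s\le9/4$, we have $e_{\rm surf}>2|e_0|$. Hence almost all clusters are single atoms, and $\beta p(\beta,\ell)\sim V$. The law of [5] for the number of clusters is false for these potentials.

In case (b), Theorem 2 does not describe the sizes of the comparatively rare large clusters.

The main tool is a harmonic approximation that is uniform in the number of atoms. Put
$$Z_n(p)=\int_{(r_0,R]^{n-1}}e^{-\beta U_n}\,dz.$$
We call the corresponding probability measure the *cluster measure*.

**Theorem 4.** Either let $R=\beta^{2/\gamma}$ and $0\le p\le p_0$, or let $R=\infty$ and fix $p\in(0,p_0]$.

**(a)** There is $\rho=\rho(\beta,p)=O(\beta^{-1/2})$ such that, uniformly in $n\ge1$,
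$$Z_n(p)=e^{n\rho-\beta E_n}\det(\beta H_n/2\pi)^{-1/2}\big(1+O(\beta^{-1/2})\big).$$

**(b)** Fix $k$. Uniformly in $n$ and in sets $S$ of $k$ gap labels, the total variation distance between the law of $\sqrt\beta(z-z^*)_S$ and $\mathcal N(0,(H_n^{-1})_{SS})$ tends to zero as $\beta\to\infty$.

Far from the ends, $z_i^*\to a$, and $H_n^{-1}$ converges entrywise to the inverse Hessian of the infinite lattice (by Lemma 5 and (6)). Total variation distance is lower semicontinuous under weak limits. So (b) passes to the bulk Gibbs measure, which gives the statement expected in [4] for $m=\infty$.

## 3. The maximum principle at zero temperature

We work with *weighted chains*
$$U(z)=\sum_{I\subset\Lambda}\omega_Iv(z_I)+p\sum_{i\in\Lambda}z_i .$$
Here $\Lambda\subset\mathbb Z$ is a finite interval, $0\le\omega_I\le1$, and $\omega_I=1$ when $|I|=1$. Constants $c,C>0$ never depend on $\Lambda$, the weights or $\beta$. They are uniform in $p\in[0,p_0]$, except when $R=\infty$.

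Choose small $\eta,\kappa>0$, and put $r_1=r_-+3\eta<1$ and $J=[r_-,1+3\eta]$, so that
$$-v'(r)-p_0\ge(B+\kappa)r^{-s-1}\quad(r\le r_1),\qquad\kappa_1:=\min_Jv''>\kappa_2 .$$

Jensen's inequality gives
$$z_I^{-t}\le|I|^{-t-1}\sum_{j\in I}z_j^{-t}\qquad(t>0). \tag{2}$$
Write $Y_j=z_j^{-s-1}$. A label lies in at most $k$ intervals of length $k$. So (H2) and (2) give constants $B_{ij}\ge0$, with $\sum_jB_{ij}\le B$, such that
$$-\partial_iU\ge(B+\kappa)Y_i-\sum_jB_{ij}Y_j\qquad\text{if }z_i\le r_1. \tag{3}$$
Integrating the bounds on $v'$ gives $v(r)\ge-\alpha r^{-s}/s$ and $v(r)\ge(B+\kappa)r^{-s}/s-C$. By (2),
$$U\ge\sum_j\big(\kappa z_j^{-s}/s+pz_j-C\big). \tag{4}$$
By (H1), $v\le0$ on $[1,\infty)$, and
$$\partial_iU\ge v'(z_i)+p\qquad\text{if }z_i\ge1. \tag{5}$$

By (4), (5) and the blow-up of $v$, a minimiser exists and has all gaps at most $1$. Applying (3) at its smallest gap shows that all its gaps exceed $r_1$.

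On $J^\Lambda$, the Hessian is ${\rm diag}(v''(z_i))$ plus a matrix whose entries are bounded in absolute value by $b_{i-j}$, where
$$b_d=\sum_{k\ge2}(k-|d|)_+K_k,\qquad\sum_db_d=\kappa_2<\kappa_1 .$$
Thus $U$ is strictly convex on $J^\Lambda$, and its minimiser $z^*\in[r_1,1]^\Lambda$ is unique. Put $H=\nabla^2U(z^*)$ and $G=H^{-1}$. The Neumann series gives
$$|G_{ij}|\le\sum_{l\ge0}\kappa_1^{-l-1}(b^{*l})_{i-j},\qquad\sum_j|G_{ij}|\le(\kappa_1-\kappa_2)^{-1}. \tag{6}$$

Likewise, $pr+\sum_{k\le m}v(kr)$ decreases for $r\le r_1$, is strictly convex on $J$, and is nondecreasing for $r\ge1$. It therefore has a unique minimiser $a$. For the weights $\omega_I=\mathbf 1_{|I|\le m}$ on $\mathbb Z$, the constant sequence $a$ solves the *equilibrium equations*
$$p+\sum_{I\ni i}\omega_Iv'(z_I)=0.$$

**Lemma 5 (locality).** Consider two finite or infinite weighted chains that contain $[-T,T]$ and have the same weights on its subintervals. Let $z,z'$ solve their equilibrium equations at pressures $p,p'$, with all gaps in $J$. Then
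$$|z_i-z_i'|\le C(T^{-1/2}+|p-p'|)\qquad(|i|\le T/2).$$

*Proof.* Put $\delta_i=|z_i-z'_i|$ and $d=\lceil\sqrt T\rceil$. Subtract the two equations at a label with $|i|\le T-d$. Intervals longer than $d$ contribute at most $C\sum_{k>d}k^{-s}\le C/d$. Hence
$$\kappa_1\delta_i\le\kappa_2\max_{|j-i|\le d}\delta_j+C/d+|p-p'|.$$
Iterate this $\lfloor T/(2d)\rfloor$ times. ∎

### Healing a crack

Join chains of $n$ and $n'$ atoms by a gap labelled $0$, so that $\Lambda=\{1-n,\dots,n'-1\}$. Define
$$W=\sum_{I\ni0,\ 2\le|I|\le m}v(z_I),\qquad U^t=U_{n+n'}-(1-t)W\quad(0\le t\le1).$$
Each $U^t$ is a weighted chain. At $t=0$ it splits into $U_n$, $U_{n'}$ and $U_2$, in disjoint variables.

Counting intervals gives, for $1\le l\le4$,
$$\sum_{j_2,\dots,j_l}\sup_{J^\Lambda}|\partial_i\partial_{j_2}\cdots\partial_{j_l}U|\le C\sum_kk^{-s},\qquad
\sum_{j_1,\dots,j_l}\sup_{J^\Lambda}|\partial_{j_1}\cdots\partial_{j_l}W|\le C\sum_kk^{1-s}. \tag{7}$$
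Both sums are finite because $s>2$. Similarly, $|W|\le C$ on $J^\Lambda$.

By the implicit function theorem, the minimiser of $U^t$ satisfies $\dot z^*=-G\nabla W$. Put $\tau_i=\sum_{j,k}G_{jk}\partial_i\partial_j\partial_kU^t$. With everything evaluated at $z^*$,
$$\frac d{dt}\min U^t=W,\qquad\frac d{dt}\log\det H={\rm tr}(G\nabla^2W)-\nabla W\cdot G\tau=:\Theta. \tag{8}$$
By (6) and (7), $|\Theta|\le C$.

We use the following form of Fekete's lemma. If $X_{n+n'}-X_n-X_{n'}$ is bounded, then $\xi=\lim X_n/n$ exists. Telescoping along $n,2n,4n,\dots$ then gives, for any constant $X$,
$$|X_n-n\xi-X|\le\sup_{k\ge n}|X_{2k}-2X_k+X|. \tag{9}$$

*Proof of Proposition 1.* Existence and uniqueness were shown above. Let $T=\min(n,n')-1\to\infty$. By Lemma 5, the minimisers of $U^t$ converge at each label to a solution of the infinite cell problem, that is, of the equilibrium equations on $\mathbb Z$. The error is $O(T^{-1/2})$ on $[-T/2,T/2]$, uniformly in $t$.

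Consequently $W(z^*)$ converges, with error $O(T^{-1/2}+T^{2-s})$. Integrating (8) gives a constant $e_{\rm surf}$ such that
$$E_{n+n'}-E_n-E_{n'}=-e_{\rm surf}+O(T^{-\gamma}).$$
Comparison with the constant sequence in Lemma 5 gives $E_n/n\to e_0$. Now (9) gives the energy expansion.

The entries of $G$ converge too, by dominated convergence in the Neumann series. By (6), (7) and dominated convergence, $\Theta$ converges for each $t$. Thus $\log\det H_{n+n'}-\log\det H_n-\log\det H_{n'}$ is bounded and has a limit, which we call $-\log D$. Apply (9) again, and write $\log h$ for the limiting slope.

Finally let $p=0$. Then $e_0\le\sum_{k\le m}v(k)<0$. Concatenate $k$ copies of the minimising gap sequence for $n\ge2$ atoms. Every new interaction is at distance at least $2r_-\ge1$, so it is nonpositive. Each junction has a second-neighbour interaction at distance in $[1,2]$. Hence
$$E_{k(n-1)+1}\le kE_n+(k-1)v(2).$$
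Divide by $k$ and let $k\to\infty$. ∎

## 4. The maximum principle at positive temperature

In this section $\mathbb P$ and $\mathbb E$ refer to the measure proportional to $e^{-\beta U}$ on $(r_0,R]^\Lambda$, for any weighted chain. The parameters $R,p$ are as in Theorem 4, and $\beta$ is large. Let $J'=[r_-+\eta,1+2\eta]$.

**Lemma 6.** For all $j$, we have $\mathbb P(z_j\notin J')\le e^{-c\beta}$ and $\mathbb E\exp(z_j^{-s})\le C$.

*Proof.* Condition on all other gaps. Use (5) to compare the conditional density $\varrho$ of $z_j$ with its values on $[1,1+\eta]$. This gives
$$\varrho(z)\le\eta^{-1}e^{-\beta[v(z)-v(1+\eta)+p(z-1-\eta)]}\qquad(z\ge1+\eta). \tag{10}$$
Integration yields $\mathbb P(z_j>1+2\eta)\le e^{-c\beta}$.

For short gaps, put $\theta=\kappa/(2s)$ and define
$$\phi(Y)=\Big(e^{\theta\beta(Y^{s/(s+1)}-r_1^{-s})}-1\Big)_+,\qquad\Phi(Y)=\int_0^Y\phi .$$
All expectations below are finite by (4). Choose $i$ to maximise $\mathbb E\Phi(Y_i)$. Since $\Phi$ is convex,
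$$\mathbb E[\phi(Y_i)(Y_j-Y_i)]\le\mathbb E\Phi(Y_j)-\mathbb E\Phi(Y_i)\le0\qquad\text{for all }j.$$

Multiply (3) by $\phi(Y_i)e^{-\beta U}$ and integrate by parts in $z_i\in(r,r_1)$. The boundary term at $r_1$ vanishes, and the one at $r$ is nonpositive. Letting $r\downarrow r_0$, we obtain
$$\kappa\,\mathbb E[Y_i\phi(Y_i)]\le\theta s\,\mathbb E[Y_i(\phi(Y_i)+1)].$$
For large $\beta$ we have $\phi(Y_i)\ge2$ whenever $z_i\le r_-$. Therefore
$$\mathbb E[Y_i\phi(Y_i)]\le\mathbb EY_i\le r_-^{-s-1}+\tfrac12\mathbb E[Y_i\phi(Y_i)].$$
Since $\Phi(Y)\le Y\phi(Y)$, it follows that $\mathbb E\Phi(Y_j)\le C$ for every $j$.

Define $\delta>0$ by $\delta^{s/(s+1)}=(r_-+2\eta)^{-s}-r_1^{-s}$. Use $\Phi(Y)\ge\delta\,\phi((Y-\delta)_+)$ and the subadditivity of $Y^{s/(s+1)}$ to get
$$\mathbb E\exp\big(\theta\beta[z_j^{-s}-(r_-+2\eta)^{-s}]\big)\le C.$$
Markov's inequality now bounds $\mathbb P(z_j<r_-+\eta)$, and Jensen's inequality bounds $\mathbb E\exp(z_j^{-s})$. ∎

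Let $\hat z_j$ be the point of $J$ nearest to $z_j$, and put $u=\hat z-z^*$. Fix a smooth function $\chi$ with values in $[0,1]$, supported in $J$ and equal to $1$ on $J'$.

**Lemma 7.** We have
$$\mathbb E\big[\chi(z_i)|\partial_iU(z)-\partial_iU(\hat z)|\big]\le e^{-c\beta}.$$
For the chains $U^t$ we also have $\mathbb E|W(z)-W(\hat z)|\le e^{-c\beta}$. Finally, if $F$ is $C^1$ and $|F|+|\partial_iF|\le\beta$ on the range of $u$, then
$$\mathbb E[F(u)\,\partial_iU(\hat z)]=\beta^{-1}\mathbb E[\partial_iF(u)]+O(e^{-c\beta}). \tag{11}$$

*Proof.* By (2) and Lemma 6, $\|z_I^{-t}\|_{L^2}\le C_t|I|^{-t}$ for every $t>0$. Also, since $\gamma\le\frac12$,
$$\mathbb P(z_I\ne\hat z_I)^{1/2}\le(|I|e^{-c\beta})^\gamma .$$
If $i\in I$ and $z_i\in J$, then $|v'(z_I)|\le Cz_I^{-s-1}$. If $|I|\ge2$, then $z_I>2r_0$, so $|v(z_I)|\le C(z_I^{-s}+z_I^{-\sigma})$ for some fixed $\sigma\ge s$. By Cauchy–Schwarz, both expectations are at most
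$$Ce^{-c\gamma\beta}\sum_kk^{1-s+\gamma},$$
and this series converges.

Integration by parts gives the exact identity
$$\beta\,\mathbb E[\chi(z_i)F\,\partial_iU(z)]=\mathbb E[\chi'(z_i)F+\chi(z_i)\partial_iF].$$
The first estimate and Lemma 6 turn it into (11). ∎

**Lemma 8.** $\max_i\mathbb Eu_i^4\le C\beta^{-2}$.

*Proof.* The segment from $z^*$ to $\hat z$ lies in $J^\Lambda$, and $\nabla U(z^*)=0$. Hence
$$u_i^3\,\partial_iU(\hat z)\ge\kappa_1u_i^4-\sum_jb_{i-j}|u_i|^3|u_j|.$$
Choose $i$ attaining $X=\max_j\mathbb Eu_j^4$. Hölder's inequality and (11) give
$$(\kappa_1-\kappa_2)X\le3\beta^{-1}X^{1/2}+Ce^{-c\beta},$$
which proves the claim. ∎

## 5. Proof of Theorem 4

**(a)** We Taylor expand at $z^*$. By (7), Lemma 8 and Hölder's inequality, all cubic remainders have expectation $O(\beta^{-3/2})$, uniformly in the labels.

Taking $F=u_k$ in (11) gives $\sum_jH_{ij}\mathbb E[u_ju_k]=\delta_{ik}/\beta+O(\beta^{-3/2})$. By (6),
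$$\mathbb E[u_ju_k]=G_{jk}/\beta+O(\beta^{-3/2}).$$
Taking $F=1$ and expanding to second order now gives
$$\mathbb Eu_j=-(G\tau)_j/(2\beta)+O(\beta^{-3/2}).$$
Insert both formulas into the expansion of $W(\hat z)$. By (7) and Lemma 7, under the Gibbs measure of $U^t$,
$$\mathbb EW=W(z^*)+\frac{\Theta}{2\beta}+O(\beta^{-3/2}).$$

The partition function $Z^t$ of $U^t$ satisfies $\frac d{dt}\log Z^t=-\beta\,\mathbb EW$; differentiation under the integral is justified by (4). Comparing with (8), we find
$$\frac d{dt}\Big(\log Z^t+\beta\min U^t+\tfrac12\log\det H\Big)=O(\beta^{-1/2}).$$

Put $\Delta_n=\log Z_n+\beta E_n+\frac12\log\det(\beta H_n/2\pi)$. The one-dimensional Laplace method gives $\Delta_2=O(\beta^{-1/2})$. Integrating over $t\in[0,1]$ therefore yields
$$|\Delta_{n+n'}-\Delta_n-\Delta_{n'}|\le C\beta^{-1/2}\qquad(n,n'\ge1).$$
By (9), there is $\rho$ with $|\Delta_n-n\rho|\le C\beta^{-1/2}$ for all $n$. Since $\Delta_1=0$, also $|\rho|\le C\beta^{-1/2}$.

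**(b)** It suffices to treat sequences with $\beta\to\infty$ along which $G_{SS}$ converges to a matrix $\Gamma$. This matrix is positive definite because $\|H\|\le C$.

Let $\varphi(\xi)=\mathbb E\exp(\mathrm i\sqrt\beta\,\xi\cdot u_S)$. Take this exponential as $F$ in (11), at every label. Expand $\partial_iU$ to first order and apply $G$. Locally uniformly in $\xi$, we obtain
$$\nabla\varphi(\xi)=-G_{SS}\,\xi\,\varphi(\xi)+O(\beta^{-1/2}).$$
Hence $\varphi(\xi)\to e^{-\xi\cdot\Gamma\xi/2}$. With Lemma 6, this proves weak convergence.

Let $\psi$ be the density of $\sqrt\beta(z-z^*)_S$ under the measure $\prod_{j\in S}\chi(z_j)\,d\mathbb P$. It differs from the true density by at most $ke^{-c\beta}$ in $L^1$. By Lemmas 7 and 8,
$$\|\partial_j\psi\|_{L^1}\le C\beta^{-1/2}+\beta^{1/2}\,\mathbb E[\chi(z_j)|\partial_jU(z)|]\le C .$$
These densities are also tight, so they are relatively compact in $L^1$ by the Kolmogorov–Riesz theorem. Weak convergence thus improves to convergence in total variation. ∎

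## 6. Proof of Theorem 2

Now $R=\beta^{2/\gamma}$, and the constants of Proposition 1 are taken at $p=0$. The symbol $o(\cdot)$ refers to $\beta\to\infty$, uniformly for $N\ge N_0(\beta)$. The quantities $V,A,\mu,P,q$ are all exponentially small in $\beta$.

### Step 1. Weights and lengths of clusters

Put
$$\lambda=e^{-\beta g_\beta}:=e^{\rho-\beta e_0}\sqrt{2\pi/(\beta h)},\qquad w_n=\lambda^{-n}Z_n(0),\qquad n_*=\lceil\beta^{2/\gamma}\rceil.$$
Then $g_\beta$ has the stated expansion. Theorem 4(a) and Proposition 1 give
$$w_1\sim V,\qquad w_n\le CVe^{-c\beta}\ \ (n\ge2),\qquad w_n\sim A\ \text{ uniformly in }n\ge n_*. \tag{12}$$
Since $n_*$ is polynomial in $\beta$, it follows that
$$\sum_{n\ge1}\big|w_ne^{-\mu n}-V\mathbf 1_{n=1}-Ae^{-\mu n}\big|=o(P).$$
Hence $\Sigma:=\sum_nw_ne^{-\mu n}\sim P$, and the law $\nu(n)=w_ne^{-\mu n}/\Sigma$ satisfies $\|\nu-\nu^\circ\|_{TV}\to0$.

Consider the cluster measure at a pressure $p\le\beta^{-1/2}$. Lemmas 5, 6 and 8 give
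$$|\mathbb Ez_i-a|\le C\big(\min(i,n-i)^{-1/2}+\beta^{-1/2}\big).$$
Sum over $i$ and use $2\sqrt n\le n\beta^{-1/2}+\beta^{1/2}$. This gives
$$\Big|\mathbb E\sum_iz_i-an\Big|\le C(n\beta^{-1/2}+\beta^{1/2}). \tag{13}$$
Since $\partial_p\log Z_n=-\beta\,\mathbb E\sum_iz_i$, we obtain for $0\le P'\le2P$
$$Z_n(P'/\beta)\le\lambda^nw_n\exp\big(-P'an+CP'(n\beta^{-1/2}+\beta^{1/2})\big). \tag{14}$$

### Step 2. Interactions across cracks

Let $U_\times$ be the sum of those terms $v(z_I)$ for which $I$ contains a crack. Put $s'=s-\gamma>2$. Each such term satisfies
$$0\le-v(z_I)\le CR^{-\gamma}z_I^{-s'}.$$
Apply (2) and sum over $I$. A gap at label distance $d$ from the nearest crack receives a total coefficient of at most
$$\sum_{k>d}k^{-s'}\le C(1+d)^{1-s'}.$$
Use $\beta R^{-\gamma}=\beta^{-1}$ and $z^{-s'}\le1+z^{-s}$. We obtain $0\le-\beta U_\times\le\sum_{j=1}^MX_j$, where a cluster of $n$ atoms with internal gaps $z_i$ contributes
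$$X=\frac C\beta\Big(1+\sum_{i=1}^{n-1}\min(i,n-i)^{1-s'}z_i^{-s}\Big).$$
The coefficients $\min(i,n-i)^{1-s'}$ have bounded sum. So Jensen's inequality and Lemma 6 give, under every cluster measure,
$$\mathbb Ee^{2X}\le e^{C/\beta}. \tag{15}$$

### Step 3. Lower bound on the partition function

Keep only configurations with $M_1=\lfloor(\ell-a)VN\rfloor$ single atoms, $M_2=\lfloor\mu N\rfloor$ clusters of size at least $n_*$, and no other clusters. Then $M=M_1+M_2\le qN$. The number of possible size sequences is at least
$$\binom M{M_1}\frac{(N-M_1-n_*M_2)^{M_2-1}}{(M_2-1)!},$$
and $N-M_1-n_*M_2=N(1-o(1))$.

Discard $U_\times\le0$. Under the product of the cluster measures at $p=0$, the total length of the clusters has mean at most $(a+C_1\beta^{-1/2})N$, by (13). By Markov's inequality, it is at most $(a+2C_1\beta^{-1/2})N$ with probability at least $c\beta^{-1/2}$.

On that event, the ordered placements of the clusters in $(0,L)$ with separations greater than $R$ have volume at least $((\ell-a-o(1))N)^M/M!$. Using (12) and $(\ell-a)A=\mu^2$, we get
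$$\mathcal Z(N,L)\ge\frac{c\,\lambda^Ne^{-o(q)N}}{\sqrt\beta\,N}\cdot\frac{((\ell-a)VN)^{M_1}}{M_1!}\cdot\frac{(\mu N)^{2M_2}}{(M_2!)^2}.$$
Since $(\ell-a)V+2\mu=q+\mu$, Stirling's formula gives
$$\mathcal Z(N,L)\ge\lambda^Ne^{N(q+\mu-o(q))}. \tag{16}$$

### Step 4. Upper bound for an arbitrary event

Let $\vartheta\in[\frac12,2]$ and $P'=\vartheta P$. Define a law $Q_M$ of $M$ clusters and $M-1$ cracks, all independent, as follows.

* Each cluster size has law $\nu$.
* Given its size, a cluster has the cluster measure at pressure $P'/\beta$.
* Each crack has law $R+{\rm Exp}(P')$.

Let $\mathcal B$ be a measurable set of gap configurations with $N$ atoms and $M$ clusters. Its contribution to $\mathcal Z(N,L)$ is
$$\mathcal Z(\mathcal B)=\int_{\mathcal B}\Big(L-\sum z_i\Big)_+e^{-\beta U_N}dz\le\frac{e^{P'L}}{P'}\int_{\mathcal B}e^{-\beta U_N-P'\sum z_i}\,dz .$$

Split the last integral according to the size sequence $\mathbf n=(n_1,\dots,n_M)$. The normalising integral of each crack is at most $1/P'$. Step 2 and Cauchy–Schwarz give
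$$\mathcal Z(\mathcal B)\le e^{P'L+CM/\beta}(P')^{-M}\sum_{n_1+\dots+n_M=N}Q_M(\mathcal B\mid\mathbf n)^{1/2}\prod_jZ_{n_j}(P'/\beta).$$
Insert (14) and the identity $\prod_jw_{n_j}=e^{\mu N}\Sigma^M\prod_j\nu(n_j)$. Then apply Jensen's inequality to the square root. Writing $x=M/(qN)$, we obtain, uniformly in $M$ and $\mathcal B$,
$$\mathcal Z(\mathcal B)\le\lambda^Ne^{N(q+\mu)}\exp\Big(qN\big[\vartheta-1-x\log\vartheta+o(1)(1+x)\big]\Big)\,Q_M(\mathcal B)^{1/2}. \tag{17}$$

### Step 5. Conclusion

We may assume $\varepsilon\le\frac12$. If $x>1+\varepsilon$, take $\vartheta=1+\varepsilon$. If $x<1-\varepsilon$, take $\vartheta=1-\varepsilon$. In both cases
$$\vartheta-1-x\log\vartheta\le-c_\varepsilon(1+x).$$
Sum (17) over these values of $M\le N$ and divide by (16). This proves assertion 1 of (b).

For the remaining values of $M$, take $\vartheta=1$. Summing (17) over all $M$ gives the upper bound matching (16), which proves the formula for $f$.

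By convexity, the one-sided derivatives of $f$ at $\ell$ lie between its difference quotients over $[\ell-\delta,\ell]$ and $[\ell,\ell+\delta]$. Insert the formula for $f$, in which $g_\beta$ cancels. Letting $\beta\to\infty$ and then $\delta\to0$ gives the pressure formula.

For $|x-1|\le\varepsilon$, (16) and (17) also give
$$\mathbb P_N(\mathcal B)\le e^{o(q)N}Q_M(\mathcal B)^{1/2}. \tag{18}$$
Under $Q_M$, the expected total variation distance of the empirical size law from $\nu$ tends to zero as $M\to\infty$ at fixed $\beta$. Moreover $\|\nu-\nu^\circ\|_{TV}=o(1)$, and $R+{\rm Exp}(P)$ is within $PR=o(1)$ of ${\rm Exp}(P)$ in total variation.

Changing one pair $(n_j,y_j)$ changes the statistics in assertions 2 and 3 by at most $k/(M-k)$. By McDiarmid's bounded differences inequality, these assertions fail with $Q_M$-probability at most $4e^{-c(\varepsilon,k)M}$. Insert this into (18) and sum over $M$. ∎

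## 7. The examples

**The hypotheses for (1).** Condition (H1) is clear. Put $d=\sigma-s\ge4$ and $\alpha=1$, so that $B=\zeta(s)-1$. Since $-r^{s+1}v'(r)=r^{-d}-1$, condition (H2) holds for $r_-$ slightly below $\zeta(s)^{-1/d}$ and small $p_0$.

Next,
$$v''(r)=r^{-s-2}\big((\sigma+1)r^{-d}-(s+1)\big).$$
This is at least $d\ge4$ on $(0,1]$, and lies in $[-(s+1)r^{-s-2},0]$ for $r\ge2r_-$. Thus
$$\kappa_2\le(s+1)(\zeta(s)-1)r_-^{-s-2}.$$
The functions $(s+1)(\zeta(s)-1)$ and $(s+2)(\zeta(s)-1)$ decrease for $s\ge2$, so they are at most $1.94$ and $2.6$. Using $\log\zeta\le\zeta-1$, we get $\kappa_2\le1.94\,e^{0.65}<4$ for $r_-$ close enough to $\zeta(s)^{-1/d}$. This proves (H3).

For the Lennard-Jones potential one may take $r_-=0.9$ and $p_0=1$. Then $\kappa_2<0.3$, while $v''\ge6$ on $(0,1]$.

**Proof of Corollary 3(a).** Here $a^{-6}=\zeta(6)/\zeta(12)<1.02$ and $|e_0|\ge|v(1)|=1/12$. Testing $E_n$ with equal gaps $a$ gives
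$$e_{\rm surf}\le-\sum_kk\,v(ka)\le\frac1{12}+\frac{1.02}6(\zeta(5)-1)<0.09<2|e_0|.$$
Thus $V=o(\sqrt A)$, and the asymptotics follow from Theorem 2.

For the fixed threshold, note that $v(2)-v(1)>0.08>e_{\rm surf}/2$. Apply (10) with small $\eta$. Under $Q_M$, given the sizes and all other gaps, each internal gap lies in $(2,R]$ with probability $o(q)$.

For size sequences of total $N$, the number of such gaps is therefore dominated by a binomial variable of mean $o(q)N$. For any fixed $\delta>0$, it exceeds $\delta qN$ with probability at most $e^{-\delta qN/2}$. By (18) and assertion 1, this event has $\mathbb P_N$-probability at most $e^{-cqN}$. Adding at most $\delta qN$ cracks changes the normalised statistics in Theorem 2(b) by $O(k\delta)$, which proves the claim. ∎

**Proof of Corollary 3(b).** Join two $n$-atom ground states by a gap of length $1$. Every interval $I$ containing that gap has $1\le z_I\le|I|$, so $v(z_I)\le v(|I|)\le0$. Hence $E_{2n}\le2E_n+\sum_{k\le n}k\,v(k)$. Letting $n\to\infty$ and using $\zeta(s-1)>1/(s-2)\ge4$, we get
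$$e_{\rm surf}\ge\frac{\zeta(s-1)}s-\frac{\zeta(11)}{12}>1.69.$$
Minimising $\sum_kv(kr)$ explicitly gives
$$|e_0|=\Big(\frac1s-\frac1{12}\Big)\zeta(s)\Big(\frac{\zeta(s)}{\zeta(12)}\Big)^{s/(12-s)}\le\frac5{12}\,\zeta(2)^{16/13}<0.8 .$$
So $e_{\rm surf}>2|e_0|$, and $\sqrt A$ is exponentially smaller than $V$. The remaining claims follow from Theorem 2. ∎
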